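# Lifted Cut by padding with zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bérczi, Király and Szabo introduced Lifted Cut, a list version of Multiway Cut. Their main theorem is that the Sharma–Vondrák rounding extends to it with the same ratio, 1.2965. We give a two-paragraph proof that pads the LP solution with zeros and needs no cut-density estimate. The proof also corrects the original rounding rule, which can exceed the claimed ratio even on an optimal LP solution. A variant of the argument applies to every rounding scheme for Multiway Cut and improves the ratio to 1.2787.

## 1. Introduction

An instance of **Lifted Cut** consists of a graph $G=(V,E)$, weights $w:E\to\mathbb R_+$, terminals $s_1,\dots,s_q$, and lists $\ell(v)\subseteq[q+1]$. The lists satisfy $\ell(s_i)=\{i\}$, and every non-terminal has the *free label* $q+1$ in its list. The task is to choose labels $f(v)\in\ell(v)$ so as to minimize the weight of the edges $uv$ with $f(u)\ne f(v)$. The number $q$ is part of the input.

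Let $\Delta_k$ be the simplex with vertices $e^1,\dots,e^k$, and let $d(x,y)=\frac12\|x-y\|_1$. The relaxation LIFT-LP is

$$
\text{minimize}\quad \mathrm{LP}(x)=\sum_{uv\in E}w_{uv}\,d(x^u,x^v)
\qquad\text{subject to}\quad x^v\in\Delta_{q+1},\quad x^v_i=0\ \text{ for } i\notin\ell(v).
$$

It is solvable in polynomial time, and its optimum is at most the integer optimum $\mathrm{OPT}$.

### Previous results

Multiway Cut is the case in which all non-terminals have full lists. Its best approximation algorithms round the simplex relaxation of Călinescu, Karloff and Rabani [CKR]. Sharma and Vondrák [SV] obtained the ratio $\alpha=1.2965$. Brakensiek, Huang, Potechin and Zwick [BHPZ] recently improved it to $1.2787$.

For Lifted Cut, the algorithm of Kleinberg and Tardos [KT] gives ratio 2. Bérczi, Király and Szabo [BKS, Theorem 3] state that a modified Sharma–Vondrák rounding of LIFT-LP gives ratio $\alpha$. Theirs is the only argument I know of. It reopens the analysis of [SV]: it passes to axis-aligned edges, restates three cut-density lemmas with eleven cases in all, and argues that they survive the modification.

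### What is new

1. **A short proof of the $\alpha$-approximation** (Section 2). It holds for all $q$, uses the same LP and the same four rounding rules, and has no $\varepsilon$ loss. Its only input is the final Multiway Cut guarantee of [SV], which says nothing about lists.
2. **A transfer theorem for arbitrary rounding schemes** (Section 3). It gives ratio $1.2787$ for Lifted Cut.
3. **A correction** (Section 4). In [BKS], coordinate $q+1$ is always processed last. Here it takes its usual turn and also receives the leftover vertices. This is the only difference from the statement in [BKS], and we give a counterexample to the version printed there.

Section 5 also shortens the proof of the other principal result of [BKS], on the Single-to-Single problem. Section 2 is independent of all later sections.

Relabelling coordinates at random and letting the number of terminals tend to infinity are familiar devices from Karger et al. [KKSTY]. Here they are used to enforce lists.

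## 2. The main theorem

A *rounding scheme of ratio $\rho$* is a family of random maps $R_k:\Delta_k\to[k]$, one for each $k\ge2$, such that $R_k(e^i)=i$ and

$$
\Pr[R_k(x)\ne R_k(y)]\le\rho\,d(x,y)\qquad\text{for all }x,y\in\Delta_k. \tag{1}
$$

Condition (1) is the standard equivalent of having cut density at most $\rho$; see [SV, Section 2].

The Sharma–Vondrák scheme picks one of four rules at random. Neither the probabilities of the rules nor their threshold densities depend on $k$.

* The **Kleinberg–Tardos rule** repeatedly draws $i\in[k]$ and $\theta\in(0,1]$ uniformly, and gives label $i$ to every unlabelled point $x$ with $x_i\ge\theta$.
* Each of the three **threshold rules** draws thresholds $\theta_1,\dots,\theta_k\in(0,1]$ and an order on $[k]$:
  * *single*: one common threshold, and a uniformly random order;
  * *descending*: i.i.d. thresholds, taken in decreasing order;
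  * *independent*: i.i.d. thresholds, and a uniformly random order.

  A point $x$ gets the first label $i$ in the order with $x_i\ge\theta_i$. If there is none, $x$ is *left over* and gets the last label in the order.

**Cited theorem** ([SV, Section 5]). *With the parameters given in [SV], this scheme has ratio $\alpha=1.2965$.*

The first rule is described in [SV] by exponential clocks. As noted there and proved in [BNS], the Kleinberg–Tardos rule has the same cut density.

**Algorithm.** Given a feasible solution $x$ of LIFT-LP, run the Sharma–Vondrák scheme on the points $x^v\in\Delta_{q+1}$, but give all leftover points the label $q+1$.

**Theorem 1.** *The resulting labelling $f$ respects all lists, and*

$$
\Pr[f(u)\ne f(v)]\le\alpha\,d(x^u,x^v)\qquad\text{for all }u,v\in V.
$$

*Hence its expected cost is at most $\alpha\,\mathrm{LP}(x)$, and rounding an optimal $x$ is an $\alpha$-approximation for Lifted Cut.*

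**Proof.** All thresholds lie in $(0,1]$. So $s_i$, which sits at $e^i$, gets label $i$. A non-terminal $v$ gets either the free label or a label $i$ with $x^v_i>0$. Both are in $\ell(v)$.

For the bound, fix $K>q+1$. Append zeros to each $x^v$ to obtain $\hat x^v\in\Delta_K$, and run the unmodified scheme $R_K$ on these points. The new coordinates never reach a threshold. Deleting them from the order, or deleting their Kleinberg–Tardos rounds, leaves a correctly distributed run on $\Delta_{q+1}$. Use this run to define $f$. Then

$$
f(v)=\min\{R_K(\hat x^v),\,q+1\}\qquad\text{for all }v,
$$

unless a threshold rule was chosen and the last label of its order on $[K]$ lies in $[q]$. By symmetry, this exception has probability at most $q/K$. So (1) gives

$$
\Pr[f(u)\ne f(v)]\le\Pr[R_K(\hat x^u)\ne R_K(\hat x^v)]+\frac qK\le\alpha\,d(x^u,x^v)+\frac qK .
$$

The left side does not depend on $K$. Let $K\to\infty$. ∎

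The padding occurs only in the analysis. The algorithm itself uses $q+1$ coordinates.

## 3. Every rounding scheme lifts

If the algorithm itself does the padding, we need to know nothing about how the scheme works. Call a scheme *efficient* if $R_k$ can be sampled on a given finite set of points in expected time polynomial in $k$ and the input size.

**Theorem 2.** *An efficient rounding scheme of constant ratio $\rho>1$ yields an expected polynomial-time algorithm for Lifted Cut whose output is always feasible and has expected cost at most $\rho\,\mathrm{OPT}$.*

**Proof.** Let $x$ be optimal for LIFT-LP, let $n=|V|$, and let $K$ be a large integer. Independently of $R_K$, choose a uniformly random injection $\pi:[q+1]\to[K]$, and put $y^v=\sum_i x^v_i\,e^{\pi(i)}$. Define

$$
f(v)=\begin{cases} i&\text{if }R_K(y^v)=\pi(i)\text{ for some }i\le q,\\ q+1&\text{otherwise.}\end{cases}
$$

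Since $d(y^u,y^v)=d(x^u,x^v)$, the expected cost of $f$ is at most $\rho\,\mathrm{LP}(x)$ by (1). Every terminal gets its own label.

Fix a non-terminal $v$. Condition on $R_K$ and on the restriction of $\pi$ to $\ell(v)$. This determines $y^v$, and hence $R_K(y^v)$. Each forbidden label $i\notin\ell(v)$ is at most $q$, and $\pi(i)$ is still uniform on at least $K-q$ values. So $f(v)=i$ with probability at most $1/(K-q)$. By the union bound, $f$ is infeasible with probability at most $\delta=nq/(K-q)$.

Repeat until $f$ is feasible. Costs are nonnegative, so the expected cost of the output is at most $\rho\,\mathrm{LP}(x)/(1-\delta)$. For a suitable $K=O(nq/\varepsilon)$, this is at most $(\rho+\varepsilon)\mathrm{OPT}$.

To remove the loss, take $\varepsilon=(\rho-1)/|E|$. Run the algorithm on $G$ and on every graph $G-e$, and return the labelling that is cheapest in $G$. If $\mathrm{OPT}=0$, the run on $G$ suffices. Otherwise an optimal labelling cuts an edge $e$ with $w_e\ge\mathrm{OPT}/|E|$. The run on $G-e$ then has expected cost in $G$ at most

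$$
w_e+(\rho+\varepsilon)(\mathrm{OPT}-w_e)\le\rho\,\mathrm{OPT}+\varepsilon\,\mathrm{OPT}-(\rho-1)w_e\le\rho\,\mathrm{OPT}.\qquad∎
$$

Theorem 1.1 of [BHPZ] is proved by exhibiting an efficient rounding scheme of ratio $1.2787$. This gives the following.

**Corollary 3.** *Lifted Cut has a randomized $1.2787$-approximation.*

For a fixed number of candidate sets, [BKS] reduce their Single-to-All and Some-to-All problems to polynomially many Lifted Cut instances by enumerating representatives. Both problems therefore inherit this ratio.

## 4. Why the free coordinate must take its turn

Call the rule of [BKS, Theorem 3] the *always-last rule*. Its threshold rules process only the coordinates $1,\dots,q$ and give everything else to $q+1$.

The argument in [BKS] is that the last coordinate has no threshold with which to cut an edge. But a threshold can also protect an edge, by capturing both ends before another threshold separates them. The analysis of [SV] relies on this effect.

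For example, take $q=2$ and independent thresholds uniform on $(0,b]$, where $b=6/11$. At the point $(\frac14,\frac14,\frac12)$, the always-last rule has cut density $\frac2b\left(1-\frac1{8b}\right)>2.82$ in direction $e^1-e^2$. The first lemma of [BKS, Appendix B] claims a bound smaller than $4(1-e^{-11/12})<2.41$.

The approximation guarantee itself also fails. To show this, we use the following parameters from [SV, Section 5]. They are needed nowhere else in this paper.

* The Kleinberg–Tardos, single, descending and independent rules have respective probabilities
$$p_1=0.31052,\quad p_2=0.305782,\quad p_3=0.015338,\quad p_4=0.36836.$$
* Descending and independent thresholds are uniform on $(0,\frac6{11}]$.
* The density $\phi$ of the single threshold $\theta$ satisfies $p_2\phi(t)>0.58$ on $(\frac6{11},\frac8{11})$. On $(\frac3{11},\frac6{11})$ it satisfies
$$p_2\phi(t)=-0.00484+0.1995t-0.1067t^2+0.158t^3 .$$

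Put $A=\Pr[\frac3{11}<\theta<\frac6{11}]$ and $B=\Pr[\frac6{11}<\theta<\frac8{11}]$. Integration gives $p_2A>0.019$ and $p_2B>0.105$.

**Proposition 4.** *There is an instance with $q=2$, and an optimal solution of its LIFT-LP, on which the always-last rule has expected cost greater than $1.298\,\mathrm{OPT}$.*

**Proof.** In $\Delta_3$, take $s_1=e^1$, $s_2=e^2$ and

$$
g=\tfrac1{11}(8,3,0),\quad h=\tfrac1{11}(3,3,5),\quad z_1=\tfrac1{11}(6,0,5),\quad z_2=\tfrac1{11}(0,6,5).
$$

The segments $s_1s_2$, $gh$ and $z_1z_2$ form a letter H with junctions $g$ and $h$. Subdivide them into edges of weight 1 and $d$-length $1/(11N)$. Set $\ell(z_1)=\{1,3\}$ and $\ell(z_2)=\{2,3\}$, and give the other non-terminals full lists. The embedding is a feasible LP solution of value $1+\frac5{11}+\frac6{11}=2$.

In any feasible solution $y$, the five paths $s_1g$, $s_2g$, $gh$, $hz_1$, $hz_2$ have lengths at least

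$$
1-y^g_1,\qquad 1-y^g_2,\qquad y^h_3-y^g_3,\qquad y^h_2,\qquad y^h_1 .
$$

These sum to 2, so our solution is optimal. Giving label 3 to every non-terminal costs 2, so $\mathrm{OPT}=2$.

The table lists the expected number of cut edges on each segment in the limit $N\to\infty$.

| Rule | $s_1s_2$ | $gh$ | $z_1z_2$ |
|---|---|---|---|
| Kleinberg–Tardos | $1$ | $70/121$ | $96/121$ |
| single | $1+\Pr[\theta>\frac12]$ | $A+B$ | $\Pr[\theta<\frac6{11}]+A$ |
| descending | $\ge1$ | $1/2$ | $3/2$ |
| independent | $\ge1$ | $3/8$ | $3/2$ |

For the first row, the cut density at a point $u$ in direction $e^i-e^j$ is $2-u_i-u_j$ [BNS]. On the three segments it equals $1$, $\frac{14}{11}$ and $\frac{16}{11}$.

For the other rows, each segment has at most two label changes. By bounded convergence, the limit is the expected number of changes. We count them as follows.

* On $s_1s_2$ there is one change, and a second if $\theta_1+\theta_2>1$.
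* On $gh$ there is a change if $\frac3{11}<\theta_1<\frac8{11}$, unless label 2 comes first and $\theta_2\le\frac3{11}$. The exception can occur only for independent thresholds, where it has probability $\frac14$.
* On $z_1z_2$, when $\theta_1,\theta_2<\frac6{11}$, there is one change, and a second if $\theta_1+\theta_2>\frac6{11}$.

The limiting expected cost is therefore at least

$$
2+\tfrac{45}{121}p_1+(2A+B)p_2+p_3+\tfrac78p_4>2+0.1154+0.143+0.0153+0.3223=2.596 .
$$

A sufficiently large $N$ proves the claim. ∎

The LP optimum in this example is not unique. Neither the statement nor the proof in [BKS] restricts which optimum is rounded, and Theorem 1 holds for every feasible solution.

## 5. The Single-to-Single theorem

In this problem we are given sets $T_1,\dots,T_q\subseteq V$. We seek distinct representatives $t_i\in T_i$ and a minimum-weight cut separating them pairwise. Assume that a solution exists.

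The algorithm of [BKS, Section 5] computes a Gomory–Hu tree $H$ of $G$ [GH]. Each edge of $H$ defines a cut of $G$ of the same weight. The lightest edge on the $u$–$v$ path of $H$ defines a minimum $u$–$v$ cut.

Call $C\subseteq E(H)$ *good* if one can pick a vertex from each component of $H-C$ so that the picked vertices form a partial transversal of $T_1,\dots,T_q$. This can be tested by bipartite matching. Starting from $C=\emptyset$, the algorithm adds a lightest edge that keeps $C$ good, $q-1$ times. It returns the union of the corresponding cuts of $G$, which separates the final representatives.

**Theorem 5** ([BKS]). *This algorithm is a $(2-2/q)$-approximation.*

The proofs in [BKS] and [BCKS] first show that the good sets form a matroid and so solve the problem on trees. They then convert an optimal cut of $G$ into a cut of $H$. We avoid both stages by applying the exchange step from the matroid proof in [BCKS] directly to the optimal representatives.

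**Proof.** In an optimal solution, let $V_i$ be the component containing $t_i$, and let $d_i$ be the weight of its boundary. Renumber so that $d_1\le\dots\le d_q$. We show that step $j$ has an available edge of weight at most $d_j$.

Put $Y=\{t_1,\dots,t_{j+1}\}$. Among the partial transversals with one vertex in each of the $j$ current components, choose $X$ with $|X\cap Y|$ maximum. Partial transversals form a matroid [EF], so $X+y$ is a partial transversal for some $y\in Y\setminus X$. Let $x$ be the vertex of $X$ in the component of $y$. Then $x\in Y$, since otherwise $X-x+y$ would contradict the choice of $X$.

Thus $\{x,y\}=\{t_a,t_b\}$ with $a<b\le j+1$. The boundary of $V_a$ separates $x$ from $y$, so the lightest edge on their path in $H$ has weight at most $d_a\le d_j$. This edge is not in $C$, and $X+y$ shows that adding it keeps $C$ good.

The output therefore weighs at most

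$$
d_1+\dots+d_{q-1}\le\Bigl(1-\frac1q\Bigr)\sum_{i=1}^q d_i\le\Bigl(2-\frac2q\Bigr)\mathrm{OPT}.\qquad∎
$$
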